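\documentclass[reqno,a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[in]{fullpage}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\CN}{\mathcal{N}}

\newtheorem*{problem}{Problem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{propos}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Families of tetrahedra scissors congruent to a cube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Up to Regge symmetries, four continuous families of tetrahedra scissors congruent to a cube were known. Three were found by Hill in 1896, and the fourth by Chentouf and Sun in 2023. We prove that this list is incomplete by constructing four more families. Further, we determine all such families that consist of symmetric tetrahedra. It follows that two of the new families, unlike all earlier ones, do not come from symmetric tetrahedra by bisection and Regge symmetries. The classification without a symmetry assumption remains open.
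\end{abstract}

\maketitle

\section{Introduction}

Let $T$ be a tetrahedron in Euclidean space~$\E^3$ with vertices $1,2,3,4$. We denote by~$\ell_{ij}$ the length of the edge~$ij$ and by~$\theta_{ij}$ the dihedral angle at it. These numbers form vectors $\ell,\theta\in\R^6$, with the edges always taken in the order $(12,34,13,24,14,23)$. Tetrahedra are counted up to similarity.

A tetrahedron is called \textit{rectifiable} if it is scissors congruent to a cube. By the theorems of Dehn~\cite{Deh} and Sydler~\cite{Syd}, this happens exactly when its \textit{Dehn invariant}
$$
\Delta(T)=\sum_{i<j}\ell_{ij}\otimes\theta_{ij}\in\R\otimes_{\Q}(\R/\pi\Q)
$$
vanishes. Every tetrahedron that tiles space is rectifiable, see~\cite{Deb}. The classification of rectifiable tetrahedra is an open problem. The classical examples are collected in~\cite{Bol}, and the present state is described in~\cite{ChSu}. Kedlaya, Kolpakov, Poonen, and Rubinstein~\cite{KKPR} found all tetrahedra with dihedral angles in~$\pi\Q$. Chentouf and Sun~\cite{ChSu} proved that there are finitely many rectifiable tetrahedra whose angles span a five-dimensional subspace of~$\R/\pi\Q$.

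Two operations preserve rectifiability. One can apply a \textit{Regge symmetry}, and one can cut a \textit{symmetric} tetrahedron, i.\,e., one with a non-trivial self-isometry, into two congruent \textit{halves}. Both are recalled in Section~\ref{section_basic}. The continuous families of rectifiable tetrahedra known so far are the following ones and their images under Regge symmetries, see~\cite[Tables~1 and~2]{ChSu}:
\begin{itemize}
\item Hill's first family~\cite{Hil}, which we write together with its Regge image from~\cite{KKPR}; here $\pi/6<x<\pi/2$:
\begin{align*}
\CH_1\colon\quad&\theta=\left(\tfrac\pi3,\ \pi-2x,\ x,\ x,\ \tfrac\pi2,\ \tfrac\pi2\right),\\
\CH_1'\colon\quad&\theta=\left(\tfrac{5\pi}6-x,\ \tfrac\pi6+x,\ x,\ x,\ \tfrac{2\pi}3-x,\ \tfrac{2\pi}3-x\right);
\end{align*}
\item Hill's families $\CH_2$ and~$\CH_3$, which consist of the halves of the members of~$\CH_1$;
\item the family of Chentouf and Sun~\cite{ChSu},
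$$
\CS\colon\quad\ell=(6,\ t,\ t+1,\ t-1,\ t-1,\ t+1),\qquad t>4.
$$
\end{itemize}

We deal with the following part of the classification problem.

\begin{problem}
Find all continuous families of rectifiable tetrahedra. In particular, is each of them Regge equivalent to one of\/ $\CH_1$, $\CH_2$, $\CH_3$, $\CS$?
\end{problem}

Our main result is a negative answer to this question. Let $\CH_4$ and~$\CS'$ consist of the halves of the members of~$\CH_1'$ and~$\CS$, respectively. We define two more families by their dihedral angles. The family~$\CN_1$ is given by
\begin{equation}\label{eq_N1}
\begin{gathered}
\theta=\left(2x+y,\ \tfrac{3\pi}2-2x-2y,\ \pi-3x-y,\ \tfrac\pi2+x-2y,\ 2y-x,\ 3x+y-\tfrac\pi2\right),\\
\tan 2x=3\tan y,\qquad 0<x,y<\tfrac\pi2,\qquad \tfrac14<\cos 2x<\tfrac12 ,
\end{gathered}
\end{equation}
and the family~$\CN_2$ is given by
\begin{equation}\label{eq_N2}
\begin{gathered}
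\theta=\left(\tfrac\pi2,\ \tfrac\pi2+3x-y,\ 2y-x,\ \tfrac\pi3,\ \tfrac\pi2-x-y,\ \tfrac\pi2+2x-y\right),\\
2\sin(2y-3x)=\sin 3x,\qquad 0<y<\tfrac\pi3,\qquad \tfrac y3<x<\tfrac y2 .
\end{gathered}
\end{equation}

\begin{theorem}\label{thm_main}
Each of $\CN_1$, $\CN_2$, $\CH_4$, $\CS'$ is a one-parameter family of rectifiable tetrahedra. In each of them, at most countably many members are Regge equivalent to a member of one of the other three families or of\/ $\CH_1$, $\CH_2$, $\CH_3$, $\CS$.
\end{theorem}

The edge lengths in~$\CN_1$ turn out to be quadratic polynomials in a suitable parameter, see Proposition~\ref{propos_N1}.

\begin{cor}\label{cor_edges}
For $1/2<t<1$, there is a tetrahedron with edge lengths
\begin{equation}\label{eq_edges}
\ell=\left(6,\ 14t^2-2,\ 3+6t-6t^2,\ 1+6t-4t^2,\ 4t^2+6t-1,\ 6t^2+6t-3\right),
\end{equation}
and it is scissors congruent to a cube.
\end{cor}

For instance, $t=3/4$ gives, after scaling, the lengths $(48,47,33,26,46,39)$.

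For symmetric tetrahedra, we solve the Problem completely.

\begin{theorem}\label{thm_sym}
All but countably many symmetric rectifiable tetrahedra belong to $\CH_1$, $\CH_1'$, or~$\CS$.
\end{theorem}

The families $\CH_4$ and~$\CS'$ are obtained by the same bisection as Hill's $\CH_2$ and~$\CH_3$. The next corollary says that this method gives nothing more, and that $\CN_1$ and~$\CN_2$ are out of its reach.

\begin{cor}\label{cor_halves}
All but countably many rectifiable halves of symmetric tetrahedra belong to $\CH_2$, $\CH_3$, $\CH_4$, or~$\CS'$. At most countably many members of $\CN_1$ and~$\CN_2$ are Regge equivalent to a symmetric tetrahedron or to a half of one.
\end{cor}

\begin{remark}
We do not solve the Problem in full: we do not know whether the eight families above are all, up to Regge symmetries. Neither do we determine the countable exceptional set in Theorem~\ref{thm_sym}.
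\end{remark}

\section{Basic definitions and notation}\label{section_basic}

\subsection{Gram matrices}
Take the faces of~$T$ in the order $123$, $124$, $134$, $234$, and put $c_{ij}=\cos\theta_{ij}$. The Gram matrix of their outer unit normals is
$$
G(\theta)=\begin{pmatrix}
1&-c_{12}&-c_{13}&-c_{23}\\
-c_{12}&1&-c_{14}&-c_{24}\\
-c_{13}&-c_{14}&1&-c_{34}\\
-c_{23}&-c_{24}&-c_{34}&1
\end{pmatrix}.
$$
We need the following standard facts. The matrix~$G(\theta)$ is positive semidefinite of rank~$3$, and its kernel is spanned by the vector $A=(A_1,\ldots,A_4)$ of face areas. Conversely, if $\theta\in(0,\pi)^6$ and $G(\theta)$ is positive semidefinite of rank~$3$ with a positive kernel vector, then $\theta$ is the angle vector of a tetrahedron, which is unique up to similarity. If the $i$th and the $j$th faces share an edge~$e$, and $V$ is the volume, then
\begin{equation}\label{eq_sine}
3V\ell_e=2A_iA_j\sin\theta_e .
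\end{equation}
The principal $3\times3$ submatrix of $G(\theta)$ built on three angles $\alpha,\beta,\gamma\in(0,\pi)$ is positive definite if and only if they are the angles of a spherical triangle, that is,
\begin{equation}\label{eq_spher}
\alpha+\beta+\gamma>\pi,\qquad \alpha+\beta-\gamma<\pi,\qquad \alpha-\beta+\gamma<\pi,\qquad -\alpha+\beta+\gamma<\pi .
\end{equation}

\subsection{Regge symmetries}
Let $r\colon\R^6\to\R^6$ be the linear map that keeps the first two coordinates and subtracts each of the other four from half the sum of these four. By a theorem of Ponzano and Regge~\cite{PoRe} (see also~\cite{AkIz}), for every tetrahedron with vectors $\ell$ and~$\theta$ there is a tetrahedron with vectors $r\ell$ and~$r\theta$. Since $r$ is rational and orthogonal, the two have equal Dehn invariants. The \textit{Regge symmetries} are the elements of the group generated by~$r$ and the relabellings of the vertices. Tetrahedra whose angle vectors lie in one orbit are called \textit{Regge equivalent}.

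For $j=1,2,3$, let $s_j$ and~$d_j$ be the sum and the difference of the $(2j-1)$th and the $2j$th coordinates in~$\R^6$. The map~$r$ interchanges $s_2$ with~$s_3$ and changes the signs of $d_2$ and~$d_3$. Hence every Regge symmetry acts on the six forms $s_j,d_j$ by a signed permutation. In particular, the group is finite.

\subsection{Symmetric tetrahedra and their halves}\label{subsection_halves}
A tetrahedron with a symmetry of order~$3$ is a regular pyramid and has a mirror. So, after relabelling, every symmetric tetrahedron has either a \textit{mirror}, which interchanges the vertices $1$ and~$2$ and fixes $3$ and~$4$, or a \textit{half-turn}, which interchanges $1$ with~$2$ and $3$ with~$4$.

In the first case, $\theta=(\omega,2\delta,\alpha,\beta,\beta,\alpha)$. The mirror cuts~$T$ into two congruent halves with angle vector
$$
\left(\omega,\ \delta,\ \alpha,\ \tfrac\pi2,\ \beta,\ \tfrac\pi2\right).
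$$

In the second case, $\theta=(\alpha,\gamma,\beta_1,\beta_1,\beta_2,\beta_2)$. The plane through the edge~$12$ and the midpoint of the edge~$34$ cuts~$T$ into two halves interchanged by the half-turn. The normal to this plane is the difference of the unit normals to the faces $123$ and~$124$. Hence the halves have angle vector
\begin{equation}\label{eq_half}
\left(\tfrac\alpha2,\ \gamma,\ \beta_1,\ y,\ \pi-y,\ \beta_2\right),\qquad
\cos y=\frac{\cos\beta_1-\cos\beta_2}{2\cos(\alpha/2)} .
\end{equation}
Exchanging the roles of the edges $12$ and~$34$ gives another pair of halves. For~$\CH_1$, the two choices give $\CH_3$ and~$\CH_2$. For~$\CH_1'$, they are interchanged by $x\mapsto 2\pi/3-x$, so they give a single family~$\CH_4$.

The Dehn invariant of a half is~$\Delta(T)/2$. Thus $T$ and its halves are rectifiable simultaneously.

\subsection{Rational planes of angles}
A \textit{rational plane} is a set of the form $\Pi=\{\pi n_0+xn_1+yn_2\mid x,y\in\R\}$, where $n_0,n_1,n_2\in\Q^6$ and $n_1,n_2$ are linearly independent.

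\begin{lem}\label{lem_plane}
Suppose that the angle vector of a tetrahedron~$T$ lies in a rational plane~$\Pi$. If $\langle\ell,n_1\rangle=\langle\ell,n_2\rangle=0$, then $T$ is rectifiable. These two equalities hold if the angle vector is a critical point of the restriction of\/ $\det G$ to~$\Pi$.
\end{lem}

\begin{proof}
We have $\Delta(T)=\langle\ell,n_1\rangle\otimes x+\langle\ell,n_2\rangle\otimes y$, which gives the first assertion. The adjugate of~$G(\theta)$ equals $\kappa AA^t$ with $\kappa\ne0$. By~\eqref{eq_sine}, the differential of~$\det G$ at~$\theta$ is $\kappa A^t\,dG\,A=3\kappa V\sum_e\ell_e\,d\theta_e$. This gives the second assertion.
\end{proof}

\section{Proof of the main result}

\begin{propos}\label{propos_N1}
Every vector~\eqref{eq_N1} is the angle vector of a rectifiable tetrahedron. Its edge lengths are proportional to~\eqref{eq_edges}, where $t=1/(4\cos 2x)$.
\end{propos}

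\begin{proof}
The conditions on~$x$ mean that $1/3<\tan^2x<3/5$. Since
$$
\tan y=\frac{2\tan x}{3(1-\tan^2x)},
$$
we get $\pi/6<x<y<\pi/2-x$. Hence all six angles lie in~$(0,\pi)$. For the angles $\theta_{12},\theta_{13},\theta_{14}$, the four expressions in~\eqref{eq_spher} equal $\pi+2y-2x$, $\pi-2y$, $4x+4y-\pi$, and $\pi-6x$. So the upper left $3\times 3$ block of~$G$ is positive definite.

Put
$$
k=(\cos y,\ 2\cos 2x,\ \cos x,\ \sin x),\qquad F=2\sin(2x-y)-\sin(2x+y).
$$
Converting products of sines and cosines into sums, we find that, for all $x$ and~$y$,
$$
Gk=F\cdot\bigl(0,\ -\sin y,\ -\sin(y-x),\ \cos(y-x)\bigr).
$$
Under conditions~\eqref{eq_N1}, the vector~$k$ is positive and $F=\sin 2x\cos y-3\cos 2x\sin y=0$. Therefore $G$ is positive semidefinite of rank~$3$, the tetrahedron exists, and its face areas are proportional to~$k$.

Put $c=\cos 2x$. Using $\tan y=\frac13\tan 2x$, we see that the six products $k_ik_j\sin\theta_e$, divided by $\tan 2x\cos^2y$, are
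$$
\frac{8c^2}3,\quad \frac{7-16c^2}{18},\quad \frac{8c^2+4c-1}6,\quad
\frac{4c^2+6c-1}9,\quad \frac{1+6c-4c^2}9,\quad \frac{1+4c-8c^2}6 .
$$
By~\eqref{eq_sine}, they are proportional to the edge lengths. Multiplying by $9/(4c^2)$ gives~\eqref{eq_edges}. Finally, the vector~\eqref{eq_edges} is orthogonal, identically in~$t$, to
$$
n_1=(2,-2,-3,1,-1,3)\qquad\text{and}\qquad n_2=(1,-2,-1,-2,2,1).
$$
So Lemma~\ref{lem_plane} applies.
\end{proof}

\begin{propos}\label{propos_N2}
For each $y\in(0,\pi/3)$ there is exactly one~$x$ satisfying the conditions in~\eqref{eq_N2}, and the resulting vector is the angle vector of a rectifiable tetrahedron.
\end{propos}

\begin{proof}
The function $2\sin(2y-3x)-\sin 3x$ equals $\sin y>0$ at $x=y/3$, and equals $\sin\frac y2\left(4\sin^2\frac y2-1\right)<0$ at $x=y/2$. Its vanishing is equivalent to
$$
\cot 3x=\frac{2\cos 2y+1}{2\sin 2y}.
$$
So $x$ exists, is unique, and depends analytically on~$y$. We have $x<\pi/6$ and $0<2y-3x<\pi/6$, since $\sin(2y-3x)<1/2$. It follows that all six angles lie in~$(0,\pi)$ and that $\theta_{13},\theta_{24},\theta_{14},\theta_{23}$ are acute.

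The upper left $2\times2$ block of~$G$ is the identity matrix. Its Schur complement is $\left(\begin{smallmatrix}m_1&-m\\-m&m_2\end{smallmatrix}\right)$, where, for all $x$ and~$y$,
\begin{align*}
m_1&=1-c_{13}^2-c_{14}^2=\sin 3y\,\sin(y-2x),\\
m_2&=1-c_{23}^2-c_{24}^2=\tfrac34-\sin^2(y-2x),\\
m&=c_{34}+c_{13}c_{23}+c_{14}c_{24}=\sin(y-3x)+\tfrac12\sin(3y-3x).
\end{align*}
The triple angle formula gives
$$
4m_1m_2=\sin 3y\,\sin(3y-6x)=\sin^2(3y-3x)-\sin^23x .
$$
Using also $2\cos y\sin(y-3x)=\sin(2y-3x)-\sin 3x$, we obtain
\begin{equation}\label{eq_square}
\begin{split}
\det G=m_1m_2-m^2&=-\tfrac14\sin^23x-2\cos y\,\sin(y-3x)\sin(2y-3x)\\
&=-\left(\sin(2y-3x)-\tfrac12\sin 3x\right)^2 .
\end{split}
\end{equation}

On the arc~\eqref{eq_N2} we have $m_1,m_2>0$ and $m^2=m_1m_2$. So $G$ is positive semidefinite of rank~$3$, and $m$ does not vanish. At $y=\pi/4$ we have $\tan 3x=2$ and $m=1/(2\sqrt{10})$, hence $m>0$ on the whole arc. The kernel of~$G$ is spanned by the positive vector
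$$
(c_{13}m+c_{23}m_1,\ c_{14}m+c_{24}m_1,\ m,\ m_1).
$$
Thus the tetrahedron exists. By~\eqref{eq_square}, both partial derivatives of~$\det G$ with respect to $x$ and~$y$ vanish on the arc, and Lemma~\ref{lem_plane} applies.
\end{proof}

\begin{remark}
Up to a non-vanishing factor, $\det G$ is the discriminant of the quadratic equation that enters the volume formulae of Cho and Kim~\cite{ChKi} and of Murakami and Yano~\cite{MuYa}; see also Rudenko~\cite{Rud}. We found~\eqref{eq_N1} and~\eqref{eq_N2} by looking for planes on which the double and triple angle formulae supply a root of this equation. The proofs do not use this.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
The first assertion follows from Propositions~\ref{propos_N1} and~\ref{propos_N2} and from Section~\ref{subsection_halves}.

To a plane $\Pi\subset\R^6$ we assign a multiset~$I(\Pi)$ as follows. For every unordered pair of distinct forms among $s_1,s_2,s_3,d_1,d_2,d_3$ whose sum or difference is constant on~$\Pi$, we include the absolute value of this constant. Regge symmetries preserve~$I(\Pi)$, since they permute the six forms up to sign.

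By~\cite[Section~4.1]{ChSu}, the angles of a member of~$\CS$ satisfy $\alpha+\beta+\delta=\pi$ and $\alpha-\beta+3\omega=\pi$, in the notation of Section~\ref{subsection_halves}. So the angle vectors of seven of our families lie in the following planes.
$$
\renewcommand{\arraystretch}{1.5}
\begin{array}{|c|c|c|}
\hline
\text{Family}&\Pi&I(\Pi)\\
\hline
\CH_2&\left(\frac\pi2-x,\ \frac\pi3,\ x,\ y,\ \pi-y,\ \frac\pi2\right)&\frac{2\pi}3,\ \pi\\
\CH_3&\left(\frac\pi6,\ \pi-2x,\ x,\ y,\ \pi-y,\ \frac\pi2\right)&\frac{\pi}3,\ \pi\\
\CS&\left(\frac{\pi-x+y}3,\ 2\pi-2x-2y,\ x,\ y,\ y,\ x\right)&0,\ 0\\
\hline
\CH_4&\left(\frac{5\pi}{12}-\frac x2,\ \frac\pi6+x,\ x,\ y,\ \pi-y,\ \frac{2\pi}3-x\right)&\frac{\pi}3,\ \frac{5\pi}3\\
\CS'&\left(\frac{\pi-x+y}3,\ \pi-x-y,\ x,\ \frac\pi2,\ y,\ \frac\pi2\right)&\pi,\ \pi\\
\CN_1&\text{first line of~\eqref{eq_N1}}&0,\ \pi\\
\CN_2&\text{first line of~\eqref{eq_N2}}&\frac{2\pi}3,\ \frac{2\pi}3,\ \pi,\ \frac{4\pi}3\\
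\hline
\end{array}
$$
The seven multisets are pairwise different. The angle vectors of~$\CH_1$ lie on a line.

The angle vectors of each of the last four families form an analytic arc, and this arc is not contained in a line. For~$\CN_1$ this is clear from the equation $\tan 2x=3\tan y$. For~$\CN_2$, the arc joins the points $(x,y)=(0,0)$ and $(\pi/6,\pi/3)$, while $x/y\to4/9$ at the first of them. For~$\CH_4$, formula~\eqref{eq_half} expresses $\cos y$ as a meromorphic function of~$x$ with a pole at $x=-\pi/6$, so $y$ is not an affine function of~$x$. For~$\CS'$ it follows from Lemma~\ref{lem_mirror_angles} below, applied to~$\CS$.

Suppose that uncountably many members of one of these four families are Regge equivalent to members of another of the eight families. Then a single Regge symmetry takes uncountably many points of the arc into the plane, or the line, of the second family. By analyticity it takes the whole arc there, and hence the whole plane spanned by the arc. This is impossible for a line, and for a plane it contradicts the table.
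\end{proof}

\section{On symmetric rectifiable tetrahedra}

In this section we prove Theorem~\ref{thm_sym}. Fix one of the two types of symmetry. The tetrahedra of this type form an open cone in~$\R^4$, and
$$
\Delta(T)=2\sum_{j=1}^4z_j\otimes\chi_j .
$$
Here $z=(z_j)$ consists of rational linear coordinates for the edge lengths, and $\chi=(\chi_j)$ consists of affine coordinates for the angles. Both are written out below. The vector~$\chi$ is an analytic function of~$z$. We call a two-dimensional subspace $L\subset\R^4$ \textit{admissible} if it contains a non-empty open set of tetrahedra on which $\langle\lambda,d\chi\rangle=0$ for all $\lambda\in L$.

\begin{lem}\label{lem_reduction}
All but countably many rectifiable tetrahedra of the given type either lie in an admissible subspace, or belong to a family of tetrahedra of this type whose angle vectors fill a straight segment.
\end{lem}

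\begin{proof}
If $\Delta(T)=0$, then $\sum f(z_j)\chi_j\in\pi\Q$ for every $\Q$-linear map $f\colon\R\to\Q$. The vectors $(f(z_j))$ span a rational subspace~$\Lambda\subseteq\R^4$, which contains~$z$. So $T$ belongs to one of the countably many real analytic sets
$$
\{z\in\Lambda\mid\chi(z)\in\chi_0+\Lambda^\perp\},\qquad \Lambda\text{ rational},\quad\chi_0\in\pi\Q^4 .
$$
Normalize the sum of the edge lengths to be~$1$. Each of these sets is a countable union of analytic submanifolds. Hence all but countably many of its points lie on non-constant analytic arcs contained in it.

For such an arc, let $L$ be the span of the vectors~$z$ and let $M$ be the span of the derivatives of~$\chi$. Then $L\perp M$ and $\dim L\ge2$. Also $\dim M\ge1$, since the angles determine the shape. Therefore $\dim L=2$ or $\dim M=1$, which are the two alternatives.
\end{proof}

In both cases we continue the angles analytically. The next lemma is a version of the winding number argument of Gaifullin and Ignashchenko~\cite[Section~3]{GaIg}.

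\begin{lem}\label{lem_orders}
Let $L$ be admissible, and suppose that the functions $\sin^2\chi_j$ are rational on the projective line of~$L$. Let $m_j\ge0$ be the order of the pole of $\sin^2\chi_j$ at a given point of this line. Then, for some choice of signs, $\sum\pm m_jz_j$ vanishes identically on~$L$.
\end{lem}

\begin{proof}
The functions $u_j=e^{2i\chi_j}$ satisfy $u_j+u_j^{-1}=2-4\sin^2\chi_j$, so they are algebraic. Continue them along one path to a punctured neighbourhood of the given point. There the Puiseux series of~$u_j$ has order~$\pm m_j$. For every $\lambda\in L$, the identity $\sum\lambda_j\,du_j/u_j=0$ persists under continuation. Its residue is $\sum\pm m_j\lambda_j=0$.
\end{proof}

\subsection{Tetrahedra with a half-turn}
Let
$$
\ell=(a,c,b_1,b_1,b_2,b_2),\qquad\theta=(\alpha,\gamma,\beta_1,\beta_1,\beta_2,\beta_2).
$$
Put $X=b_1+b_2$ and $Y=b_1-b_2$, and take
$$
z=(X,Y,a,c),\qquad \chi=\tfrac12(\beta_1+\beta_2,\ \beta_1-\beta_2,\ \alpha-\pi,\ \gamma-\pi).
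$$
Since $A_1=A_2$ and $A_3=A_4$, the equation $GA=0$ gives $A_1:A_3=\sin\frac\gamma2:\sin\frac\alpha2$ and
\begin{equation}\label{eq_cos}
\cos\beta_1+\cos\beta_2=2\sin\tfrac\alpha2\sin\tfrac\gamma2,\qquad\text{i.\,e.,}\qquad
\cos\chi_1\cos\chi_2=\cos\chi_3\cos\chi_4 .
\end{equation}

\begin{lem}\label{lem_turn_angles}
Tetrahedra with a half-turn whose angle vectors fill a straight segment belong to $\CH_1$ or~$\CH_1'$.
\end{lem}

\begin{proof}
The angles are affine functions of a parameter, and~\eqref{eq_cos} reads
$$
\cos\beta_1+\cos\beta_2+\cos\tfrac{\alpha+\gamma}2-\cos\tfrac{\alpha-\gamma}2=0 .
$$
These four terms do not cancel in pairs. Indeed, the sum of the first two is positive. If the first cancels the third, then $\beta_1=\pi-(\alpha+\gamma)/2$ and $\beta_2=|\alpha-\gamma|/2$. So $\beta_1+\beta_2+\min(\alpha,\gamma)=\pi$, contrary to~\eqref{eq_spher}. The same applies if the second cancels the third.

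Terms with the same absolute value of the frequency must add up to zero, and four unit complex numbers with zero sum form two opposite pairs. Hence three of the terms have a common non-zero frequency, up to sign, and the remaining term is zero. It is not the last term. So we may assume that $\beta_2=\pi/2$ or $\alpha+\gamma=\pi$.

Let $\beta_2=\pi/2$. The frequencies of $\alpha+\gamma$ and $\alpha-\gamma$ agree up to sign, so one of $\alpha,\gamma$, say~$\alpha$, is constant. Comparing amplitudes in~\eqref{eq_cos}, we get $\alpha=\pi/3$, and then $\gamma=\pi-2\beta_1$. This is~$\CH_1$.

Let $\alpha+\gamma=\pi$. Then $2\cos\chi_1\cos\chi_2=\sin\alpha$. In the same way, one of $\chi_1,\chi_2$ is constant, with cosine~$1/2$. By~\eqref{eq_spher}, $|\beta_1-\beta_2|<\pi-\max(\alpha,\gamma)\le\pi/2$. So $\chi_1=\pi/3$ and $\alpha=\pi/2\pm\chi_2$. This is~$\CH_1'$.
\end{proof}

\begin{lem}\label{lem_turn_lengths}
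There are no admissible subspaces for tetrahedra with a half-turn.
\end{lem}

\begin{proof}
Put $g=X^2+Y^2-a^2-c^2$. This is four times the squared distance between the midpoints of the edges $12$ and~$34$, so $g>0$. By~\eqref{eq_sine} and~\eqref{eq_cos}, $z_j=\pm\rho\tan\chi_j$ for a common $\rho>0$. Hence $(X^2+\rho^2)(Y^2+\rho^2)=(a^2+\rho^2)(c^2+\rho^2)$, that is, $\rho^2=(a^2c^2-X^2Y^2)/g$. Together with the triangle inequalities, this gives
\begin{equation}\label{eq_ineq}
|Y|<a<X,\qquad |Y|<c<X,\qquad X|Y|<ac .
\end{equation}
It also shows that the functions $\sin^2\chi_j=z_j^2/(z_j^2+\rho^2)$, $j=1,\ldots,4$, are
\begin{gather*}
\frac{X^2g}{(X^2-a^2)(X^2-c^2)},\qquad \frac{Y^2g}{(a^2-Y^2)(c^2-Y^2)},\\
\frac{a^2g}{(X^2-a^2)(a^2-Y^2)},\qquad \frac{c^2g}{(X^2-c^2)(c^2-Y^2)}.
\end{gather*}

Suppose that $L$ is admissible, and regard all these letters as forms on~$L$. We say that $a$ has \textit{type~P} if it is proportional to~$X$, \textit{type~E} if it is not of type~P and coincides with $b_1$ or~$b_2$, and \textit{type~G} otherwise. The type of~$c$ is defined in the same way, and the roles of $a$ and~$c$ below are symmetric.

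Let $a$ not have type~P. Consider a root of $X\pm a$; there $X\ne0$. Suppose that $g=Y^2-c^2\ne0$ at this root. We apply Lemma~\ref{lem_orders}. If neither $c^2$ nor~$Y^2$ equals~$X^2$ at the root, we get $X\pm a\equiv0$. If $c^2=X^2$, we get $2X\pm a\pm c\equiv0$. Both contradict~\eqref{eq_ineq}. If $Y^2=X^2$, we get $2a\equiv X\pm Y$. Then $a$ has type~E, and $a=X$ at the root. Thus $g$ vanishes at the root of $X+a$. If $a$ has type~G, then $g$ vanishes at both roots, so $g$ is proportional to $X^2-a^2$.

Suppose that $a$ has type~E, say $a\equiv b_1$. At the root of $X+a$ we have $b_1=-X$, $b_2=2X$, $Y=-3X$, and $g=0$, so $c=\pm3X$. This is incompatible with each of the three types of~$c$: type~P gives $|c|<|X|$, type~E gives $|c|\le2|X|$, and type~G gives $c^2=X^2$. So type~E does not occur.

Suppose that $a$ and~$c$ have type~G. Then $X^2-Y^2=(X^2-a^2)+(X^2-c^2)-g$ is also proportional to~$g$. So the line $X^2+\R g$ contains three distinct quadratic forms $X^2,a^2,Y^2$ with zero discriminant. This is impossible, because $g$ has non-zero discriminant.

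Suppose that $a\equiv\kappa X$ and $c$ has type~G. Then $X$ and~$c$ are coordinates on~$L$, and $Y^2\equiv\kappa^2X^2+\mu(X^2-c^2)$ for a constant~$\mu$. The right-hand side is a square only if $\mu=0$ or $\mu=-\kappa^2$. Then $Y^2\equiv a^2$ or $X^2Y^2\equiv a^2c^2$, contrary to~\eqref{eq_ineq}.

Finally, suppose that $a$ and~$c$ have type~P. Then $X$ and~$Y$ are coordinates on~$L$. At the root of $a-Y$ we have $g=X^2-c^2\ne0$, so $\sin^2\chi_2$ has a pole. By Lemma~\ref{lem_orders}, $Y$ is proportional to~$X$, a contradiction.
\end{proof}

\subsection{Tetrahedra with a mirror}
Let $\ell=(2h,d,p,q,q,p)$ and $\theta=(\omega,2\delta,\alpha,\beta,\beta,\alpha)$. We take $z=(h,d,p,q)$ and $\chi=(\omega,\delta,\alpha,\beta)$. The mirror meets~$T$ in a triangle with sides $\sqrt{p^2-h^2}$, $\sqrt{q^2-h^2}$, and~$d$. Let $\xi$ and~$\eta$ be its angles at the vertices $3$ and~$4$. The right spherical triangles cut out by a half of~$T$ at these vertices give
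\begin{equation}\label{eq_mirror}
\cos\alpha=\sin\delta\cos\xi,\qquad\cos\beta=\sin\delta\cos\eta,\qquad\text{where }\ \xi+\eta+\omega=\pi .
\end{equation}

\begin{lem}\label{lem_mirror_angles}
The angle vectors of tetrahedra with a mirror cannot fill a straight segment.
\end{lem}

\begin{proof}
By~\eqref{eq_mirror}, $\cos\beta+\cos\alpha\cos\omega=\sin\omega\sin\delta\sin\xi>0$. Squaring, we get
$$
(\cos\beta+\cos\alpha\cos\omega)^2=-\sin^2\omega\,\cos(\alpha+\delta)\cos(\alpha-\delta).
$$
If the angles are affine functions of a parameter, this identity holds for all its values. So all zeros of $\cos(\alpha+\delta)\cos(\alpha-\delta)$ have even order. Each factor is a non-zero constant or has simple zeros. Hence either $\alpha$ and~$\delta$ are constant, or $\cos(\alpha+\delta)\equiv\pm\cos(\alpha-\delta)$. The latter means that $\alpha\equiv\pi/2$, since $0<\delta<\pi/2$. The same holds for~$\beta$. The equalities $\alpha=\beta=\pi/2$ would give $\xi=\eta=\pi/2$, which is impossible. So $\delta$, $\alpha$, and~$\beta$ are constant, and by~\eqref{eq_mirror} so is~$\omega$.
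\end{proof}

\begin{lem}\label{lem_mirror_lengths}
A tetrahedron with a mirror that lies in an admissible subspace belongs to~$\CS$.
\end{lem}

\begin{proof}
Put $h=1$. Then $p,q,d$ are affine functions of a parameter~$t$, not all constant. On some interval they satisfy
\begin{equation}\label{eq_ineq2}
p>1,\qquad q>1,\qquad |p-q|<d<p+q,
\end{equation}
and $\dot d\dot\delta+\dot p\dot\alpha+\dot q\dot\beta=0$, where a dot denotes the derivative in~$t$. For signs $\sigma,\tau$, put $w_{\sigma\tau}=d+\sigma p+\tau q$. Further, put
$$
W=-\prod w_{\sigma\tau},\qquad E=W-4d^2,\qquad P=d^2+p^2-q^2,\qquad Q=d^2+q^2-p^2 .
$$
Heron's formula and~\eqref{eq_mirror} give
$$
\sin\delta=\frac{2d}{\sqrt W},\qquad \cos\alpha=\frac{P}{\sqrt{(p^2-1)W}},\qquad
\sin\alpha=\frac{p\sqrt E}{\sqrt{(p^2-1)W}} .
$$
We differentiate these formulae, using the identities $P+2\sigma pd=w_{\sigma\tau}w_{\sigma,-\tau}$ and $\sum\dot w_{\sigma\tau}w_{\sigma,-\tau}=2\dot P$. The result is
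$$
\sqrt E\,\dot\delta=2\dot d-d\sum\frac{\dot w_{\sigma\tau}}{w_{\sigma\tau}},\qquad
\sqrt E\,\dot\alpha=\frac{\dot pP}{p^2-1}-d\sum\frac{\sigma\dot w_{\sigma\tau}}{w_{\sigma\tau}},
$$
and similarly for~$\beta$. Therefore, identically in~$t$,
\begin{equation}\label{eq_Phi}
\frac{\dot p^2P}{p^2-1}+\frac{\dot q^2Q}{q^2-1}+2\dot d^{\,2}-d\sum\frac{\dot w_{\sigma\tau}^2}{w_{\sigma\tau}}=0 .
\end{equation}

Let $t_0$ be a root of~$w_{\sigma\tau}$ with $d(t_0)\ne0$. Put $i=1$ if $p(t_0)^2=1$ and $i=0$ otherwise, and define $j$ by means of~$q$ in the same way. At~$t_0$ we have $P=-2\sigma pd$ and $Q=-2\tau qd$. A second factor of~$W$ vanishes at~$t_0$ exactly when $p$ or~$q$ does. So the vanishing of the residue of~\eqref{eq_Phi} at~$t_0$ gives the following.
\begin{enumerate}
\item[(A)] If $p(t_0)q(t_0)\ne0$, then $d+(1+i)\sigma p+(1+j)\tau q$ is constant. It equals its value $i\sigma p(t_0)+j\tau q(t_0)$ at~$t_0$, whose absolute value is at most $i+j$.
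\item[(B)] If $p(t_0)=0$, then $2d+(2+j)\tau q$ is a constant of absolute value~$j$. The symmetric statement holds if $q(t_0)=0$.
\end{enumerate}

For $\sigma=\tau=1$, both conclusions contradict~\eqref{eq_ineq2}. Hence $d+p+q$ is either proportional to~$d$ or constant.

First, suppose that $d+p+q\equiv C$ is constant while $d$ is not. Then $C>2$. At the root of $w_{--}=2d-C$, conclusion~(A) contradicts~\eqref{eq_ineq2}. So we may assume that $p=0$ there. Then $q=C/2>1$ at this root, and (B) gives $q\equiv d$. Now $w_{-+}=4d-C$, and at its root $p=C/2$ and $q=C/4$. By~(A), the function $(4+j)d-C$ is constant, a contradiction.

Thus $p+q\equiv\lambda d$ for a constant $\lambda>1$. Suppose that $w_{+-}=d+p-q$ is neither constant nor proportional to~$d$. At its root, $2p=(\lambda-1)d$ and $2q=(\lambda+1)d$, so (A) applies and $i+j\le1$. The case $i=j=0$ would make $w_{+-}$ constant, and the case $i=1$ contradicts~\eqref{eq_ineq2}. So
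\begin{equation}\label{eq_rel1}
d+p-2q\equiv\pm1 .
\end{equation}
In the same way, $w_{-+}$ is constant, or is proportional to~$d$, or
\begin{equation}\label{eq_rel2}
d-2p+q\equiv\pm1 .
\end{equation}

If $d$ were constant, we would have $\dot p=-\dot q\ne0$, and none of these alternatives would hold. So we may take $d=t$. Then $p=\dot pt+\nu$ and $q=\dot qt-\nu$ for some~$\nu$. If $\nu=0$, the left-hand side of~\eqref{eq_Phi} tends to~$-2$ as $t\to0$. Hence $\nu\ne0$, and neither $w_{+-}$ nor~$w_{-+}$ is proportional to~$d$. They are not both constant, since their sum is~$2t$.

Suppose that one of them, say~$w_{+-}$, is constant. Then $\nu>0$ by~\eqref{eq_ineq2}, and~\eqref{eq_rel2} gives $p=2t+\frac13$ and $q=3t-\frac13$. At $t=\frac49$ we have $q=1$, $p=\frac{11}9$, $Q\ne0$, and $W\ne0$. So~\eqref{eq_Phi} has a pole, which is impossible.

Therefore both~\eqref{eq_rel1} and~\eqref{eq_rel2} hold. They give $p=t\pm\frac13$ and $q=t\mp\frac13$. After scaling by~$3$, this is the family~$\CS$.
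\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_sym}]
Combine Lemma~\ref{lem_reduction} with Lemmas~\ref{lem_turn_angles} and~\ref{lem_turn_lengths} for tetrahedra with a half-turn, and with Lemmas~\ref{lem_mirror_angles} and~\ref{lem_mirror_lengths} for tetrahedra with a mirror.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor_halves}]
A rectifiable half comes from a rectifiable tetrahedron. The defining formulae show that all but finitely many members of $\CH_1$, $\CH_1'$, and~$\CS$ have exactly one non-trivial symmetry. So the first assertion follows from Theorem~\ref{thm_sym} and Section~\ref{subsection_halves}. The second follows from the first and from Theorems~\ref{thm_main} and~\ref{thm_sym}, since Regge equivalence classes are finite.
\end{proof}

\end{document}
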